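\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\title[Spectrality of infinite convolutions]{An exact criterion and a phase transition for the spectrality of infinite convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study infinite convolutions generated by admissible pairs whose digits may grow. We give a condition that is always sufficient for spectrality. It is necessary for the existence of an integer spectrum when the bases are powers of one prime. After a normalization, it is necessary for the existence of any spectrum when all digit sets have two elements, or all have three. We also prove a series test for non-spectrality that applies to general digit sets. Finally, we find a phase transition for random convolutions with digits of size about $k^\gamma$ at level $k$. When the bases grow slowly, the measure is almost surely spectral if $\gamma\dim_H\mu<1$ and almost surely not spectral if $\gamma\dim_H\mu>1$.
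\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures and infinite convolutions}

Fuglede \cite{Fu} asked which sets in $\R^d$ carry an orthogonal basis of exponentials. The same question makes sense for measures. A Borel probability measure $\mu$ on $\R$ is \emph{spectral}, with \emph{spectrum} $\Lambda$, if the functions $e_\lambda(x)=e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, are an orthonormal basis of $L^2(\mu)$. The first singular continuous example was the quarter Cantor measure of Jorgensen and Pedersen \cite{JP}.

Most later examples are built from the following finite objects. Let $N\ge2$ be an integer, and let $B\subset\Z$ be finite with $\#B\ge2$. Write $\delta_A$ for the uniform probability measure on a finite set $A$. The pair $(N,B)$ is \emph{admissible} if $\delta_{N^{-1}B}$ has a spectrum in $\Z$. For a sequence $\{(N_k,B_k)\}_{k\ge1}$, put $P_0=1$, $P_n=N_1\cdots N_n$ and $P_{n,k}=P_k/P_n$. We always assume that the weak limit
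\begin{equation}\label{mu}
\mu=\delta_{P_1^{-1}B_1}*\delta_{P_2^{-1}B_2}*\cdots
\end{equation}
exists. Its rescaled tails are
\[
\nu_n=\delta_{P_{n,n+1}^{-1}B_{n+1}}*\delta_{P_{n,n+2}^{-1}B_{n+2}}*\cdots,\qquad \nu_0=\mu .
\]
Admissibility supplies infinite orthogonal sets of exponentials for $\mu$, and the difficulty is their completeness. The following problem goes back to Strichartz \cite{St} and is the guiding question of Li, Miao and Wang \cite{LMW}.

\begin{quote}
\textbf{Question.} \emph{For which sequences of admissible pairs is $\mu$ spectral?}
\end{quote}

Constant sequences always give spectral measures \cite{LW,DHL}, but general sequences do not \cite{AHH,DL17}. The main sufficient condition is the equi-positivity of An, Fu and Lai \cite{AFL}, a uniform lower bound for $\wh\nu_n$ along a subsequence. It was developed in \cite{LMW0,LMW}, and a non-uniform variant appears in \cite{Cr}. In \cite{LMW} it is verified from a weak limit of the tails. This proves that almost every random convolution over a finite set of admissible pairs is spectral, extending \cite{DL17}; see also \cite{MZ}. These results support the belief, recorded in \cite{LMW}, that non-spectral examples are very rare.

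When the digits grow, the tails may spread out and have no weak limit. In this paper we give conditions that work in this regime. They show that the belief is correct up to a polynomial rate of growth and false beyond it.

\subsection{Main results}

Let $M_B(\xi)=\frac1{\#B}\sum_{b\in B}e^{-2\pi ib\xi}$, and put
\[
G_n(x)=\sup_{j\in\Z}|\wh\nu_n(x+j)|^2 .
\]
The zeros of $G_n$ form the integral periodic zero set of $\nu_n$. Equi-positivity implies $\limsup_n\inf_xG_n(x)>0$. For a $1$-periodic function $f$, define
\[
T_kf(x)=\max_L\sum_{\ell\in L}\Big|M_{B_k}\Big(\frac{x+\ell}{N_k}\Big)\Big|^2f\Big(\frac{x+\ell}{N_k}\Big),
\]
where $L$ runs over the spectra of $\delta_{N_k^{-1}B_k}$ in $\Z$. There are finitely many of these modulo $N_k$. We shall see that the limit
\[
V_n=\lim_{r\to\infty}T_{n+1}T_{n+2}\cdots T_rG_r
\]
is increasing, and that $G_n\le V_n\le1$. It is the value function of an optimal stopping problem with reward $G_n$. Replacing $G_n$ by $V_n$ turns equi-positivity into an exact condition.

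\begin{theorem}\label{criterion}
For every sequence of admissible pairs, either $V_n\equiv1$ for all $n\ge0$, or $\inf_xV_n(x)\to0$. If
\begin{equation}\label{V}
\limsup_{n\to\infty}\ \inf_{x\in[0,1]}V_n(x)>0,
\end{equation}
then $\mu$ has a spectrum in $\Z$.

Suppose that all $N_k$ are powers of one prime, or more generally that
\begin{equation}\label{H}
j\in\Z,\quad M_{B_k}(j/P_k)=0\quad\Longrightarrow\quad P_{k-1}\mid j\qquad(k\ge1).
\end{equation}
Then $\mu$ has a spectrum in $\Z$ if and only if \eqref{V} holds.
\end{theorem}

No bound on the digits or on their number is assumed, and $\mu$ need not have compact support. For the classical digit sets, the same condition governs all spectra. Write $m_k=\#B_k$ and $d_k=\gcd(B_k-B_k)$. Consider the hypothesis
\begin{equation}\label{AP}
\text{all $m_k$ are powers of one prime $p$, and }\ \{M_{B_k}=0\}=\frac{\Z\setminus m_k\Z}{m_kd_k}.
\end{equation}
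It holds for admissible pairs if all $B_k$ have two elements, if all have three, or if all are arithmetic progressions whose lengths are powers of $p$. Call the sequence \emph{reduced} if $N_1=m_1$, $d_1=1$ and $\gcd(d_k,N_k)=1$ for all $k$.

\begin{theorem}\label{classical}
A sequence of admissible pairs satisfying \eqref{AP} can be replaced explicitly by a reduced one, which changes $\mu$ only by an affine map. For a reduced sequence satisfying \eqref{AP}, the measure $\mu$ is spectral if and only if \eqref{V} holds.
\end{theorem}

Next we give a necessary condition for general bases, digit sets and spectra. Let $W_n$ be the set of $k>n$ such that $M_{B_k}(\xi/P_k)\ne0$ for all $\xi\in d_1^{-1}\Z$ with $|\xi|\le2P_n$. Put
\[
a_n=\sup_{P_{n-1}<|\xi|\le P_n}\ \prod_{k\in W_n}|M_{B_k}(\xi/P_k)|^2 .
\]

\begin{theorem}\label{series}
Suppose that $\sum_kP_k^{-1}\max_{b\in B_k}|b|<\infty$ and $m_k(P_k^{-1}\operatorname{diam}B_k)^2\to0$. If $\mu$ is spectral, then $\sum_na_n=\infty$.
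\end{theorem}

We apply this to random convolutions. Let $m_k\ge2$ be a proper divisor of $N_k$, and assume that
\begin{equation}\label{slow}
N_k=o(\log k),\qquad \frac{\log m_k}{\log N_k}\longrightarrow s>0 .
\end{equation}
Fix $\gamma>0$ and put $H_k=\lceil k^\gamma\rceil$. Independently for each $k$, choose $B_k$ uniformly among the complete residue systems modulo $m_k$ contained in $[0,m_kH_k)$. That is,
\begin{equation}\label{model}
B_k=\{b+m_ku_{k,b}:0\le b<m_k\},
\end{equation}
where the $u_{k,b}$ are independent and uniform on $\{0,\dots,H_k-1\}$. Every such pair is admissible, with spectrum $L_k=\frac{N_k}{m_k}\{0,\dots,m_k-1\}$.

\begin{theorem}\label{random}
In this model $\dim_H\mu=s$, and the following hold.

{\rm(i)} If $\gamma<1/s$, then almost surely $\mu$ is spectral, with spectrum
\[
\Lambda_*=\bigcup_{n\ge1}(L_1+P_1L_2+\dots+P_{n-1}L_n).
\]

{\rm(ii)} If $m_k\to\infty$ and $\gamma>1/s$, then almost surely $\mu$ is not spectral.

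{\rm(iii)} If $(N_k,m_k)=(N,m)$ is constant, then {\rm(i)} also holds for $\gamma=1/s$. There is a finite $\gamma^*(N,m)$ such that almost surely $\mu$ is not spectral when $\gamma>\gamma^*(N,m)$. As $N\to\infty$ with $s$ bounded below,
\[
\gamma^*(N,m)=\frac1s+O\Big(\frac{\log\log N}{\log N}\Big).
\]
\end{theorem}

Parts (ii) and (iii) exclude every spectrum in $\R$. On the spectral side of the transition the tails already have no weak limit point (Example \ref{nolimit}).

These results do not settle the Question for every sequence. We do not prove the necessity of \eqref{V} without \eqref{H} or \eqref{AP}. For a fixed base, we locate the transition only between $1/s$ and $\gamma^*(N,m)$.

Section \ref{pre} collects preliminary facts. Theorems \ref{criterion} and \ref{classical} are proved in Section \ref{crit}, Theorem \ref{series} in Section \ref{ser}, and Theorem \ref{random} in Section \ref{ran}. Section \ref{exa} contains examples.

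\section{Definitions and preliminaries}\label{pre}

We write $\wh\nu(\xi)=\int e^{-2\pi i\xi x}\,d\nu(x)$. A set $\Lambda$ is \emph{orthogonal} for $\nu$ if $\wh\nu$ vanishes on its nonzero differences. In that case
\[
Q(x)=\sum_{\lambda\in\Lambda}|\wh\nu(x+\lambda)|^2
\]
is the squared norm of the projection of $e_{-x}$ onto the closed span of $\{e_\lambda\}$. So $Q$ is continuous and $Q\le1$. The exponentials span $L^2(\nu)$. If $\nu$ has compact support, then by analyticity those with frequencies in an interval already do. This gives the criterion of \cite{JP}.

\begin{lemma}\label{Q}
An orthogonal set is a spectrum if and only if $Q=1$ on a dense subset of $\R$. If $\nu$ has compact support, a dense subset of $[0,1]$ suffices.
\end{lemma}

The measure $\mu$ is the law of $\sum_k\omega_k/P_k$, where the $\omega_k$ are independent and uniform on $B_k$. By L\'evy's theorem this series converges almost surely. So the Fourier transforms of its remainders tend to $1$, and
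\[
\wh\nu_n(\xi)=\prod_{k>n}M_{B_k}(\xi/P_{n,k})
\]
vanishes only if one of its factors does.

We need two standard facts about cyclotomic zeros. Let $\operatorname{rad}(h)$ be the product of the primes dividing $h$, and let $v_p$ be the $p$-adic valuation.

\begin{lemma}\label{cyc}
If $M_B$ vanishes at a rational number with reduced denominator $h$, then two distinct elements of $B$ are congruent modulo $h'=h/\operatorname{rad}(h)$.
\end{lemma}

\begin{proof}
We have $\sum_{b\in B}\zeta^b=0$ for a primitive $h$th root of unity $\zeta$. Since $[\Q(\zeta):\Q(\zeta^{h'})]=h'$, the numbers $1,\zeta,\dots,\zeta^{h'-1}$ are linearly independent over $\Q(\zeta^{h'})$. So the sum vanishes over each residue class of $B$ modulo $h'$, and no class is a singleton.
\end{proof}

\begin{lemma}\label{pp}
If the pairs are admissible and all $N_k$ are powers of a prime $p$, then \eqref{H} holds.
\end{lemma}

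\begin{proof}
Translate $B_k$ into $[0,\infty)$. Let $S$ be the set of $c\ge1$ such that the cyclotomic polynomial $\Phi_{p^c}$ divides $\sum_{b\in B_k}z^b$, and let $S_0=\{c\in S:p^c\mid N_k\}$. Evaluation at $z=1$ gives $p^{\#S}\le m_k$.

Let $L\subset\Z$ be a spectrum of $\delta_{N_k^{-1}B_k}$. Its nonzero differences have at most $\#S_0$ distinct valuations. Splitting $L$ into residue classes at each of these valuations in turn gives $m_k=\#L\le p^{\#S_0}$. Hence $S=S_0$. So the reduced denominator of a zero $j/P_k$ divides $N_k$, which is \eqref{H}.
\end{proof}

\section{Spectrality of infinite convolutions}\label{crit}

We use finite trees of frequencies, as in \cite{St,DHS,DHLai}. For $r\ge n$ we define a family $\mathcal F_{n,r}$ of finite subsets of $\Z$, whose members we call \emph{towers at level $n$}. The family $\mathcal F_{r,r}$ consists of the singletons. For $n<r$, the family $\mathcal F_{n,r}$ consists of the sets
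\[
F=\bigcup_{\ell\in L}(\ell+N_{n+1}F_\ell),
\]
where $L\subset\Z$ is a spectrum of $\delta_{N_{n+1}^{-1}B_{n+1}}$ and $F_\ell\in\mathcal F_{n+1,r}$. Put
\[
\pi_{n,r}(x)=\prod_{k=n+1}^r|M_{B_k}(x/P_{n,k})|^2,\qquad Q_{n,F}(x)=\sum_{\lambda\in F}|\wh\nu_n(x+\lambda)|^2 .
\]
Since $M_{B_{n+1}}$ is $1$-periodic,
\begin{equation}\label{rec}
Q_{n,F}(x)=\sum_{\ell\in L}\Big|M_{B_{n+1}}\Big(\frac{x+\ell}{N_{n+1}}\Big)\Big|^2Q_{n+1,F_\ell}\Big(\frac{x+\ell}{N_{n+1}}\Big).
\end{equation}
This identity holds for any subset of $\Z$ split into residue classes modulo $N_{n+1}$.

\begin{lemma}\label{tower}
Let $F\in\mathcal F_{n,r}$ and $t\ge r$.

{\rm(i)} $F$ is orthogonal for $\nu_n$, and $\sum_{\lambda\in F}\pi_{n,r}(x+\lambda)=1$ for all $x$.

{\rm(ii)} If $F_\lambda\in\mathcal F_{r,t}$ for $\lambda\in F$, then $\bigcup_{\lambda\in F}(\lambda+P_{n,r}F_\lambda)\in\mathcal F_{n,t}$.

{\rm(iii)} $F$ is contained in a member of $\mathcal F_{n,t}$.

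{\rm(iv)} $V_n(x)$ is the supremum of $Q_{n,F'}(x)$ over all towers $F'$ at level $n$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by induction on $r-n$, using that an integer translate of a spectrum $L$ is again a spectrum. Choosing every $L$ to contain $0$ gives a member of $\mathcal F_{r,t}$ that contains $0$. So (iii) follows from (ii). By \eqref{rec} and induction, the supremum of $Q_{n,F'}(x)$ over $F'\in\mathcal F_{n,r}$ is $T_{n+1}\cdots T_rG_r(x)$. By (iii) this increases with $r$, which gives (iv).
\end{proof}

The next lemma enlarges a tower so as to recover a fixed proportion of what it misses, while keeping all of its frequencies.

\begin{lemma}\label{improve}
Assume \eqref{V}. For every tower $F$ at level $n$, every $x\in\R$ and every $\eta>0$, there is a tower $F'\supset F$ at level $n$ with $Q_{n,F'}(x)>1-\eta$.
\end{lemma}

\begin{proof}
Choose $c>0$ such that $\inf V_r>c$ for infinitely many $r$. Put $\Delta=1-Q_{n,F}(x)$, and suppose that $\Delta>0$. The set $F$ is finite and $\pi_{n,r}\to|\wh\nu_n|^2$ pointwise. So we can choose $r$, as large as we wish, with $\inf V_r>c$ and
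\[
\sum_{\lambda\in F}\pi_{n,r}(x+\lambda)\le1-\Delta/2 .
\]
Take $F_1\in\mathcal F_{n,r}$ containing $F$. For $\lambda\in F_1\setminus F$, choose a tower $F_\lambda$ at level $r$ with
\[
Q_{r,F_\lambda}\big((x+\lambda)/P_{n,r}\big)>c .
\]
For $\lambda\in F$, choose a tower $F_\lambda$ at level $r$ containing $0$. By Lemma \ref{tower}(iii), we may assume that all $F_\lambda$ belong to one family $\mathcal F_{r,t}$. Then $F'=\bigcup_{\lambda\in F_1}(\lambda+P_{n,r}F_\lambda)$ is a tower containing $F$, and
\[
Q_{n,F'}(x)\ge Q_{n,F}(x)+c\sum_{\lambda\in F_1\setminus F}\pi_{n,r}(x+\lambda)\ge Q_{n,F}(x)+c\Delta/2 .
\]
So $\Delta$ has been multiplied by at most $1-c/2$. Finitely many repetitions prove the lemma.
\end{proof}

For the converse, we say that $\Lambda\subset\Z$ \emph{splits at level $n$} if
\[
M_{B_{n+1}}\big((\lambda-\lambda')/N_{n+1}\big)=0
\]
whenever $\lambda,\lambda'\in\Lambda$ are incongruent modulo $N_{n+1}$.

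\begin{lemma}\label{split}
Suppose that, for every $n$, every spectrum of $\nu_n$ in $\Z$ splits at level $n$. If $\mu$ has a spectrum in $\Z$, then $V_n\equiv1$ for all $n$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Z$ be a spectrum of $\nu_n$. Write $\Lambda=\bigcup_{\ell\in L}(\ell+N_{n+1}\Lambda_\ell)$, where $L$ represents the residues that occur. Each $\Lambda_\ell$ is orthogonal for $\nu_{n+1}$. Since $\Lambda$ splits, $L$ is orthogonal for $\delta_{N_{n+1}^{-1}B_{n+1}}$.

Apply \eqref{rec} to $\Lambda$. Its left side is $1$, the weights on the right have sum at most $1$, and each $Q_{n+1,\Lambda_\ell}$ is at most $1$. So the weights have sum $1$, and $Q_{n+1,\Lambda_\ell}=1$ outside a discrete set. By Lemma \ref{Q}, $L$ is a spectrum and every $\Lambda_\ell$ is a spectrum of $\nu_{n+1}$.

It follows that every $\nu_n$ has a spectrum $\Lambda\subset\Z$. By induction on $r-n$, each subset of $\Lambda$ with distinct residues modulo $P_{n,r}$ lies in a member of $\mathcal F_{n,r}$. So every finite subset of $\Lambda$ lies in a tower, and $V_n\ge Q_{n,\Lambda}\equiv1$.
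\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If \eqref{V} holds, Lemma \ref{improve} gives $V_n\equiv1$ for all $n$. This proves the dichotomy. Next, let $(x_i)$ list every rational number infinitely often. Lemma \ref{improve} gives towers $F_1\subset F_2\subset\cdots$ at level $0$ with $Q_{0,F_i}(x_i)>1-1/i$. Their union is orthogonal and has $Q=1$ on $\Q$, so it is a spectrum.

Now assume \eqref{H}, which holds for powers of one prime by Lemma \ref{pp}. Let $\Lambda\subset\Z$ be a spectrum of $\nu_n$, and let $\xi\in\Lambda-\Lambda$ with $N_{n+1}\nmid\xi$. For some $k>n$ we have $M_{B_k}(P_n\xi/P_k)=0$. Then $P_{n,k-1}\mid\xi$ by \eqref{H}, which forces $k=n+1$. So $\Lambda$ splits, and Lemma \ref{split} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
We first make the reduction. Put $R_0=P_1/(m_1d_1)$, and for $n\ge1$ let $R_n>0$ generate $\bigcap_{k\le n}(P_k/d_k)\Z$. Choose $b_k\in B_k$ so that $\sum b_k/P_k$ converges, and set
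\[
\widetilde N_n=R_n/R_{n-1},\qquad \widetilde B_n=R_n(B_n-b_n)/P_n\subset\Z .
\]
The $n$th factor of the new convolution is uniform on $R_0(B_n-b_n)/P_n$. So the new measure is an affine image of $\mu$, and \eqref{AP} is preserved.

We have $\widetilde N_1=m_1$ and $\widetilde d_1=1$, so the first pair is admissible by \eqref{AP}. For $n\ge2$ we have $P_{n-1}\in R_{n-1}\Z$. Multiplying an integer spectrum for $(N_n,B_n)$ by $P_{n-1}/R_{n-1}$ therefore gives one for the new pair. Finally, the definition of $R_n$ gives $\Z\cap(\widetilde N_n/\widetilde d_n)\Z=\widetilde N_n\Z$ for $n\ge2$. This says that $\gcd(\widetilde d_n,\widetilde N_n)=1$.

Now let the sequence be reduced. We must show that spectrality implies \eqref{V}. If $L\ni0$ is an integer spectrum for $(N_k,B_k)$, then by \eqref{AP} the set $m_kd_kL/N_k$ is a complete residue system modulo $m_k$. One of its elements is prime to $m_k$, so $m_k\mid N_k$. In particular $p\nmid d_k$.

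Let $\Lambda\ni0$ be a spectrum of $\nu_n$, and assume that either $n=0$ or $\Lambda\subset\Z$. Write $N,B,m,d$ for the data at level $n+1$. By \eqref{AP} all zeros of $\wh\nu_n$ are rational. Those of the first factor $M_B(\xi/N)$ have $v_p(\xi)<v_p(N)$, and those of the other factors have $v_p(\xi)\ge v_p(N)$.

Some difference $\lambda_1-\lambda_2$ in $\Lambda$ is a zero of the first factor. Otherwise $\Lambda/N$ would be orthogonal for $\nu_{n+1}$. For small $x\neq0$ this would give
\[
Q_{n,\Lambda}(x)\le1-\big(1-|M_B(x/N)|^2\big)|\wh\nu_{n+1}(x/N)|^2<1 .
\]
Every $\lambda\in\Lambda$ therefore satisfies $v_p(\lambda-\lambda_i)<v_p(N)$ for $i=1$ or $i=2$, and then $\lambda-\lambda_i$ is a zero of the first factor. Hence $\Lambda\subset\frac{N}{md}\Z$.

If $n=0$, this says that $\Lambda\subset\Z$. In either case $\gcd(d,N)=1$ now gives $\Lambda\subset\frac Nm\Z$, so $\Lambda$ splits by \eqref{AP}. Lemma \ref{split} completes the proof.
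\end{proof}

\section{A series test for non-spectrality}\label{ser}

In this section the hypotheses of Theorem \ref{series} hold, and $\Lambda\ni0$ is a spectrum of $\mu$. We first show that the digits can be recovered from their sum. The use of Parseval's identity for this purpose comes from \cite{DL14,DC}.

\begin{lemma}\label{decode}
Each digit $\omega_k$ is almost surely a function of $\sum_j\omega_j/P_j$.
\end{lemma}

\begin{proof}
Put $A=B_k/P_k$ and $m=m_k$. Then $\mu=\frac1m\sum_{a\in A}\rho_a$, where $\rho$ has compact support and $\rho_a$ is its translate by $a$. We must show that the $\rho_a$ are mutually singular. Let $g_a=d\rho_a/d\mu$, so that $\sum_ag_a=m$.

For a Borel set $E$, the moduli of the coefficients of $\mathbf 1_{E+a}g_a$ in the basis $\{e_\lambda\}$ do not depend on $a$. So neither does its squared norm $\int_Eg_a(y+a)\,d\rho(y)$. Hence there is a function $w$ with $g_a(y+a)=w(y)$ for $\rho$-a.e.\ $y$ and all $a$. It suffices to show that $w=m$ almost everywhere.

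Suppose not, and let $y_0$ be the $\rho$-essential infimum of the set $\{w<m\}$. Let $a_0=\min A$, and let $\eta$ be the least gap in $A$. The set
\[
E'=\{x<y_0+a_0+\eta:\ 0<g_{a_0}(x)<m\}
\]
has positive $\mu$-measure. Since $\sum g_a=m$, some $a>a_0$ has $\rho_a(E')>0$, and $g_a<m$ almost everywhere on $E'$. Thus $w<m$ almost everywhere on $E'-a$. This set has positive $\rho$-measure and lies in $(-\infty,y_0)$, a contradiction.
\end{proof}

We may therefore identify $L^2(\mu)$ with $L^2(\prod_kB_k)$. Then $e_\lambda=\prod_kx_k^\lambda$, where $x_k^\lambda=e^{2\pi i\lambda\omega_k/P_k}$. Write $e^{(j)}_\lambda$ for this product with the $j$th factor omitted. We say that $\lambda$ and $\theta$ are \emph{separated at $k$} if $x_k^\lambda\perp x_k^\theta$. Any two distinct elements of $\Lambda$ are separated somewhere. If $f$ does not depend on $\omega_j$, then Parseval's identity for $\sqrt{m_j}\,\mathbf 1_{\{\omega_j=b\}}f$ gives
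\begin{equation}\label{omit}
\sum_{\lambda\in\Lambda}|\la f,e_\lambda^{(j)}\ra|^2=m_j\|f\|^2 .
\end{equation}

Let $Y_j$ be the digit $\omega_j$ normalized to have mean $0$ and variance $1$. Then
\[
p_j(\lambda)=|\la Y_j,e_\lambda\ra|^2=|\la Y_j,x_j^\lambda\ra|^2\,|\la1,e_\lambda^{(j)}\ra|^2
\]
is a probability distribution on $\Lambda$. Each $\lambda$ in its support $S_j$ is nonzero, and is separated from $0$ at $j$ and nowhere else. In particular, the sets $S_j$ are disjoint. The next lemma and its proof are due to J.~Li \cite[Proposition 2.2]{Li} for self-similar measures. We adapt the argument to varying digit sets.

\begin{lemma}\label{lattice}
We have $p_j(\Lambda\cap d_1^{-1}\Z)\to1$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $\sigma_j^2$ be the variance of $\omega_j/P_j$, so that $m_j\sigma_j^2\to0$. Let $\phi$ be the Fourier transform of the law of $\sigma_jY_j$. Then
\[
|\phi''|\le4\pi^2\sigma_j^2,\qquad |\phi'(\lambda)|=2\pi\sigma_j|\la Y_j,x_j^\lambda\ra| .
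\]
If $\lambda$ is separated at $j$ from both $0$ and $\theta\ne0$, then $\phi(\lambda)=\phi(\lambda-\theta)=0$. In that case Taylor's formula gives
\begin{equation}\label{taylor}
|\la Y_j,x_j^\lambda\ra|\le\pi|\theta|\sigma_j .
\end{equation}

Let $E_j$ denote averaging over $\omega_j$. The map $J_jf=Y_jE_jf$ is a contraction. We claim that for every $f$ with mean zero,
\begin{equation}\label{small}
\sum_{\lambda\in S_j}|\la J_jf,e_\lambda\ra|^2\longrightarrow0 .
\end{equation}
By density it suffices to take $f=e_\theta$ with $\theta\in\Lambda\setminus\{0\}$. Then
\[
|\la J_je_\theta,e_\lambda\ra|\le|\la Y_j,x_j^\lambda\ra|\,|\la e_\theta^{(j)},e_\lambda^{(j)}\ra| .
\]
For large $j$ we have $\theta\notin S_j$. If $\lambda\in S_j$ and the last factor is nonzero, then $\lambda$ is separated from $\theta$ at $j$. By \eqref{omit} and \eqref{taylor}, the sum in \eqref{small} is at most $\pi^2\theta^2m_j\sigma_j^2$. This proves the claim.

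Let $\Theta=\{\theta\in\Lambda\setminus\{0\}:\la1,e_\theta^{(1)}\ra\ne0\}$. The functions $x_1^\theta$, $\theta\in\Theta$, have mean zero. A function of $\omega_1$ orthogonal to them and to $1$ is orthogonal to the whole basis. So they span the mean zero functions of $\omega_1$.

Fix $\theta\in\Theta$, and let $c\ne0$ be the mean of $f=e_\theta^{(1)}$. If $\lambda$ is separated from $\theta$ at some $k\notin\{1,j\}$, then $\la J_jf,e_\lambda\ra=0$, so that
\[
|\la J_j(f-c),e_\lambda\ra|^2=|c|^2p_j(\lambda).
\]
By \eqref{small}, the $p_j$-mass of these $\lambda$ tends to $0$. By \eqref{omit} and \eqref{taylor}, so does the mass of those separated from $\theta$ at $j$. Hence $\lambda$ is separated from $\theta$ at $1$ with probability tending to $1$.

Apply this to finitely many $\theta$ for which the $x_1^\theta$ span the mean zero functions. With probability tending to $1$, the function $x_1^\lambda$ is constant. This means that $\lambda d_1/N_1\in\Z$.
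\end{proof}

The last step applies Bessel's inequality to shells of frequencies, an idea used for non-integer ratios in \cite{DHLau,Lu,Li}.

\begin{proof}[Proof of Theorem \ref{series}]
Let $X_{j,n}$ be the set of $\lambda\in S_j\cap d_1^{-1}\Z$ with $P_{n-1}<|\lambda|\le P_n$, and suppose that it is nonempty. Its elements are separated from $0$ at $j$, so $j\notin W_n$. By the definition of $W_n$, two elements of $X_{j,n}$ cannot be separated at any $k\in W_n$. So the functions
\[
f_\lambda=\prod_{k\notin W_n}x_k^\lambda,\qquad\lambda\in X_{j,n},
\]
are orthonormal. By independence and Bessel's inequality,
\[
p_j(X_{j,n})=\sum_{\lambda\in X_{j,n}}|\la Y_j,f_\lambda\ra|^2\prod_{k\in W_n}|M_{B_k}(\lambda/P_k)|^2\le a_n .
\]
Fix $n_0$. Since $P_j^{-1}\operatorname{diam}B_j\to0$, the set $S_j$ misses $[-P_{n_0},P_{n_0}]$ for large $j$. Lemma \ref{lattice} now gives $\sum_{n>n_0}a_n\ge1$. As $n_0$ is arbitrary, the series diverges.
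\end{proof}

\section{Spectrality of random convolutions}\label{ran}

We now work in the model \eqref{slow}, \eqref{model}. Expectations are taken over the digit sets. Every realization satisfies the hypotheses of Theorem \ref{series}. Put
\[
\varphi_k(t)=\frac1{H_k}\sum_{u=0}^{H_k-1}e^{-2\pi im_kut}.
\]

\begin{proposition}\label{below}
Suppose that $\gamma s<1$, or that $(N_k,m_k)$ is constant and $\gamma s=1$. Then almost surely $\Lambda_*$ is a spectrum of $\mu$.
\end{proposition}

\begin{proof}
The set $\Lambda_*$ is an increasing union of towers, so it is orthogonal. By Lemma \ref{Q}, it suffices to prove that $\E Q_{0,\Lambda_*}(x)=1$ for each rational $x\in[0,1]$.

Put $\psi_k(t)=\E|M_{B_k}(t)|^2$ and $D_k=\{0,\dots,m_k-1\}$. Independence gives
\[
\psi_k(t)=|\varphi_k(t)|^2|M_{D_k}(t)|^2+\frac{1-|\varphi_k(t)|^2}{m_k}.
\]
For $0\le t\le1/(2m_k)$ we have $|M_{D_k}(t)|^2\ge(m_k\sin\frac{\pi}{2m_k})^{-2}\ge1/m_k$. Also $N_k\ge2m_k$ and $B_k\subset[0,m_kH_k)$. Hence
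\begin{equation}\label{psi}
\psi_k(t)\ge\max\Big\{\frac1{m_k},\ 1-20(m_kH_kt)^2\Big\}\qquad(0\le t\le1/N_k).
\end{equation}

Define a Markov chain by $x_0=x$ and $x_k=(x_{k-1}+\ell_k)/N_k$, where $\ell_k=\ell\in L_k$ has conditional probability $\psi_k((x_{k-1}+\ell)/N_k)$. These probabilities sum to $1$ by admissibility, and $x_k\in[0,1]$. If $\lambda=\sum_kP_{k-1}\ell_k$ is a finite sum, then $\E|\wh\mu(x+\lambda)|^2=\prod_k\psi_k(x_k)$. So $\E Q_{0,\Lambda_*}(x)$ is the probability of the event $\mathcal Z$ that $\ell_k=0$ for all large $k$.

Let $K$ be a large constant, and let $r=r(n)$ be the least $r>n$ with $P_{n,r}\ge Kn^\gamma$. Then $r-n=O(\log n)$. Whatever the past, \eqref{psi} shows that the event $\ell_{n+1}=\dots=\ell_r=0$ has conditional probability at least
\[
\tau_n=(m_{n+1}\cdots m_r)^{-1}=n^{-\gamma s+o(1)} .
\]
In the constant case, $\tau_n\ge(KNn^\gamma)^{-s}$. On this event $x_r\le K^{-1}n^{-\gamma}$. For large $n$ we have $r\le2n$, and the conditional probability that some later $\ell_k$ is nonzero is then at most
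\[
20\sum_{k>r}\Big(\frac{m_kH_kx_r}{P_{r,k}}\Big)^2\le\frac{80}{K^2}\sum_{i\ge0}4^{-i}(3+i)^{2\gamma}.
\]
We fix $K$ so that this is at most $1/2$.

Take $n_1$ large and $n_{i+1}=r(n_i)$. Then $n_i=O(i\log i)$, so $\sum_i\tau_{n_i}=\infty$ under either hypothesis. By the conditional Borel--Cantelli lemma, almost surely infinitely many of these blocks consist of zeros. So almost surely $\PP(\mathcal Z\mid\ell_1,\dots,\ell_n)\ge1/2$ for infinitely many $n$. L\'evy's zero--one law gives $\PP(\mathcal Z)=1$.
\end{proof}

For the other direction, we condition on $B_1$, so that $d_1$ is fixed. For $k\geq2$, the event $k\in W_n$ then depends only on $B_k$. Fix $0<\ep<\gamma/2$ and put
\[
I_n=\{k>n:\ n^\ep\le P_{n,k}\le n^{\gamma-\ep}\}.
\]
Every $k\in I_n$ satisfies $k\le n+\gamma\log_2n$. By \eqref{slow},
\begin{equation}\label{window}
\prod_{k\in I_n}N_k=n^{\gamma-2\ep+o(1)} .
\end{equation}

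\begin{lemma}\label{regular}
For large $n$ and all $k\in I_n$, we have $\PP(k\notin W_n)\le n^{-\ep/2}$.
\end{lemma}

\begin{proof}
If $k\notin W_n$, then $M_{B_k}$ has a zero $t\in(d_1P_k)^{-1}\Z$ with $0<|t|\le2n^{-\ep}$. Its reduced denominator $h$ is at least $n^\ep/2$. All prime factors of $h$ are at most
\[
y=\max\{d_1,N_1,\dots,N_{2n}\}=o(\log n),
\]
so $\operatorname{rad}(h)\le4^y=n^{o(1)}$. By Lemma \ref{cyc}, two digits are congruent modulo an integer $h'$ which has no prime factor above $y$ and satisfies
\[
n^{\ep-o(1)}\le h'\le m_kH_k\le n^{\gamma+1}.
\]
With $z=\lceil(\gamma+1)\log_2n\rceil$, there are at most $\binom{y+z}{y}=n^{o(1)}$ such integers. For a given $h'$ and a given pair of digits, the congruence has probability at most $m_k/h'+1/H_k\le2m_k/h'$. There are at most $m_k^2$ pairs, so the total probability is at most $n^{-\ep+o(1)}$.
\end{proof}

For an integer $q\ge1$, let $\kappa_q(m)$ be the probability that two independent uniform elements of $\{0,\dots,m-1\}^q$ are rearrangements of each other. Then
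\begin{equation}\label{kappa}
m^{-q}\le\kappa_q(m)\le q!\,m^{-q}.
\end{equation}
Also $\kappa_q(m)=\E|(Z_1+\dots+Z_m)/m|^{2q}$, where the $Z_i$ are independent and uniform on the unit circle. So $\kappa_q(m)\to0$ as $q\to\infty$ for each $m\ge2$. Define
\[
\beta_q=\liminf_{k\to\infty}\frac{-\log\kappa_q(m_k)}{\log N_k},\qquad
f_n(x)=\prod_{k\in I_n\cap W_n}|M_{B_k}(x/P_{n,k})| .
\]

\begin{lemma}\label{moment}
For fixed $q$, uniformly for $1/\log n\le x\le1$,
\[
\E f_n(x)^{2q}\le n^{-(\gamma-2\ep)\beta_q+o(1)} .
\]
\end{lemma}

\begin{proof}
Let $k\in I_n$ and $t=x/P_{n,k}$. For $1\le|j|\le q$ and large $n$, we have $|j|m_kt\le1/2$. Summing the geometric series gives
\[
|\varphi_k(jt)|\le\frac1{2H_k|j|m_kt}\le n^{-\ep}\log n .
\]
Expand $|M_{B_k}(t)|^{2q}$ as an average over pairs of $q$-tuples of residues. The pairs that are rearrangements of each other contribute $\kappa_q(m_k)$. In every other term, some $u_{k,b}$ has a nonzero net multiplicity $j$ with $|j|\le q$. The expectation of that term has modulus at most $|\varphi_k(jt)|$.

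By Lemma \ref{regular}, the $k$th factor of $f_n(x)^{2q}$, taken to be $1$ when $k\notin W_n$, has expectation at most
\[
\kappa_q(m_k)+2n^{-\ep/2}\le\kappa_q(m_k)(1+n^{-\ep/3}).
\]
Here we used \eqref{kappa} and $m_k=o(\log n)$. The factors are independent, and there are $O(\log n)$ of them. The lemma follows from \eqref{window} and the definition of $\beta_q$.
\end{proof}

\begin{proposition}\label{above}
If $\gamma(\beta_q-1)>q+1$ for some $q$, then almost surely $\mu$ is not spectral.
\end{proposition}

\begin{proof}
Choose $\ep$ so small that $(\gamma-2\ep)\beta_q-\gamma-1>q$. We have
\[
a_n\le\sup\{f_n(x)^2:1/N_n\le x\le1\},
\]
and $1/N_n\ge1/\log n$ for large $n$. The Lipschitz constant of $f_n$ is at most $2\pi\sum_{k\in I_n}m_kH_k/P_{n,k}$, which is at most $n^\gamma$ for large $n$. Take an $n^{-\gamma-1}$-dense subset $\mathcal N$ of $[1/N_n,1]$ with at most $2n^{\gamma+1}$ points. Then
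\[
\E a_n\le2n^{-2}+2\Big(\sum_{x\in\mathcal N}\E f_n(x)^{2q}\Big)^{1/q}
\le2n^{-2}+n^{(\gamma+1-(\gamma-2\ep)\beta_q)/q+o(1)} .
\]
The last exponent is eventually below a constant less than $-1$. So $\sum a_n<\infty$ almost surely, and Theorem \ref{series} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
The elements of $B_k$ are distinct modulo $N_k$. So the convolution of the first $n$ factors in \eqref{mu} has $m_1\cdots m_n=P_n^{s+o(1)}$ equal atoms in $P_n^{-1}\Z$. The remaining convolution is supported in an interval of length $O(n^\gamma/P_n)$. Thus every interval of length $P_n^{-1}$ has measure at most $P_n^{-s+o(1)}$, and $P_n^{s+o(1)}$ such intervals cover the support. Since $\log P_{n+1}/\log P_n\to1$, it follows that $\dim_H\mu=s$.

Part (i) and the first assertion of (iii) are Proposition \ref{below}. If $m_k\to\infty$, then $\beta_q=qs$ by \eqref{kappa}. When $\gamma s>1$, Proposition \ref{above} applies for large $q$. This proves (ii).

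In the constant case $\beta_q\to\infty$, so Proposition \ref{above} applies whenever $\gamma$ exceeds the finite number
\[
\gamma^*(N,m)=\inf_{q:\,\beta_q>1}\frac{q+1}{\beta_q-1}.
\]
By \eqref{kappa}, $qs-q\log q/\log N\le\beta_q\le qs$. The upper bound gives $\gamma^*\ge1/s$. The lower bound with $q=\lceil\log N\rceil$ gives the asymptotic formula in (iii).
\end{proof}

\section{Examples}\label{exa}

\begin{example}
Let $N_k=4$ and $B_k=\{2u_k,\,1+2u_k'\}$, where $u_k,u_k'$ are independent and uniform on $\{0,\dots,\lceil k^\gamma\rceil-1\}$. For $\gamma=0$ this is the quarter Cantor measure, up to scaling. For every $\gamma$ the measure has dimension $1/2$. It is almost surely spectral for $\gamma\le2$. On the other hand, $\kappa_q(2)=4^{-q}\binom{2q}{q}$, so $\beta_{14}>1.37$. Hence it is almost surely not spectral for $\gamma\ge41$.
\end{example}

\begin{example}
Let $N_k=4^{t_k}$ and $m_k=2^{t_k}$, where the positive integers $t_k$ tend to infinity so slowly that $N_k=o(\log k)$. The dimension is again $1/2$, and now the transition is exactly at $\gamma=2$. By Theorem \ref{criterion}, almost surely $V_n\equiv1$ for all $n$ when $\gamma<2$, and $\inf_xV_n(x)\to0$ when $\gamma>2$.
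\end{example}

\begin{example}\label{nolimit}
In either of the preceding examples, let $\gamma>0$ be arbitrary. Take $\ep=\gamma/4$, and choose $q$ with $\gamma\beta_q>4$. Since $|\wh\nu_n|\le f_n$, Lemma \ref{moment} shows that $\sum_n\E|\wh\nu_n(x)|^{2q}<\infty$ for each $x\in(0,1]$. So almost surely $\wh\nu_n(x)\to0$ for almost every such $x$, and no subsequence of $\{\nu_n\}$ converges weakly to a probability measure. For $0<\gamma<2$ these measures are nevertheless almost surely spectral.
\end{example}

\end{document}
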